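# Which metrics on distributions combine with nondeterminism? A classification and a presentation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mio and Vignudelli proved that convex sets of distributions with the Hausdorff–Kantorovich metric form a monad, presented by quantitative convex semilattices. We determine exactly which liftings of the distribution functor can replace the Kantorovich lifting. They are the *unbalanced* transport distances whose cost satisfies four explicit axioms. We give a presentation of each resulting monad and obtain it from a weak distributive law on metric spaces. We also identify concretely all algebras of the original monad that have real-valued metrics.

## 1. Previous results and what is new

Let $D$ be the monad of finitely supported distributions, and let $C$ be the monad of nonempty finitely generated convex sets of distributions. On sets, $C$ is presented by convex semilattices [2]. Mio and Vignudelli [1] proved that $C$ with the Hausdorff–Kantorovich metric is a monad on metric spaces, and that its Eilenberg–Moore algebras are the quantitative convex semilattices. They asked whether it arises by composing the hyperspace and distribution monads.

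The closest other results are these.

- For the same metric, termination is added in [4], finiteness of proofs is discussed in [6], and a Kantorovich–Rubinstein duality is proved in [7].
- For $D$ alone, presentations are known for the Wasserstein distances [3] and for a wider family of coupling-based distances [6].
- A monad lifting of a finitary monad has some quantitative presentation [5]. This presupposes that the proposed metric gives a monad.
- Cancellative convex semilattices embed in Riesz spaces [18]. No metric is involved.

To my knowledge, no criterion was known for when the Hausdorff lifting of a metric on $D$ makes $C$ a monad. Theorem A gives a necessary and sufficient one, together with a parametrisation of all solutions. Theorem B extends the main theorem of [1] to every solution.

The solutions include all Wasserstein distances, a class of Orlicz–Wasserstein distances, the spherical Hellinger–Kantorovich distance, and a multiplicative distance. Ordinary couplings do not suffice to describe them. The criterion can also fail: the multiplicative Kantorovich metric from differential privacy [15] gives a monad on distributions but not on convex sets.

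Theorems C and D add to what is known about the original monad. Theorem C answers the composition question, and Theorem D represents the algebras by function spaces.

## 2. Definitions and results

Fix $\top\in\{1,\infty\}$. Let $\mathbf{Met}$ be the category of metric spaces with distances in $[0,\top]$ and nonexpansive maps. Sums of distances are truncated at $\top$. Index sets are finite and nonempty. We write $Hd$ for the Hausdorff distance of $d$, $f_*$ for $Df$, and $m:DD\Rightarrow D$ for the multiplication.

For nonempty $S_i\subseteq DX$, put $\sum p_iS_i=\{\sum p_i\mu_i:\mu_i\in S_i\}$. For convex $S_i\subseteq DX$ and nonempty $A_i\subseteq X$, define
$$w\Big(\sum p_i\delta_{S_i}\Big)=\sum p_iS_i,\qquad \lambda\Big(\sum p_i\delta_{A_i}\Big)=\sum p_i\,DA_i .$$
By convexity, these formulas remain valid when sets are repeated. The unit of $C$ is $x\mapsto\{\delta_x\}$, and its multiplication is $\mathcal S\mapsto\bigcup_{\Phi\in\mathcal S}w(\Phi)$.

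**Liftings.** A *lifting* $L$ assigns to each $(X,d)\in\mathbf{Met}$ a space $(DX,Ld)\in\mathbf{Met}$ such that:

- **(L1)** If $f$ is nonexpansive, so is $f_*$.
- **(L2)** If $f$ is an isometric embedding, so is $f_*$.
- **(L3)** $Ld(\sum p_i\delta_{x_i},\sum p_i\delta_{y_i})\le\max_i d(x_i,y_i)$.

Condition (L2) says that a distance depends only on the metric on the union of the two supports. Condition (L3) is forced if the unit and the operations are to be nonexpansive, as required in [1,3].

Call $L$ *monadic* if $m:(DDX,LLd)\to(DX,Ld)$ is always nonexpansive. Put $C_L(X,d)=(CX,HLd)$.

**Costs.** A *cost* assigns a value $\rho(p,q,\varepsilon)\in[0,\top]$ to each index set $I$, each $p,q\in DI$ and each $\varepsilon\in[0,\top]^I$, subject to four axioms.

- **(C1) Metric laws.** We have $\rho(p,q,\varepsilon)=\rho(q,p,\varepsilon)$ and
$$\rho(p,r,\varepsilon+\varepsilon')\le\rho(p,q,\varepsilon)+\rho(q,r,\varepsilon').$$
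If $\rho(p,q,\varepsilon)=0$, then $p=q$ and $\varepsilon$ vanishes on the support of $p$.
- **(C2) Normalisation.** $\rho(p,p,\varepsilon)\le\max_i\varepsilon_i$.
- **(C3) Merging.** Let $f,g:I\to J$ and $\varepsilon'\in[0,\top]^J$. Suppose that $f(i)=g(i)$ and $\varepsilon'_{f(i)}\le\varepsilon_i$ whenever $p_iq_i>0$ and $\varepsilon_i<\top$. Then $\rho(f_*p,g_*q,\varepsilon')\le\rho(p,q,\varepsilon)$.
- **(C4) Nesting.** For triples $(p^i,q^i,\varepsilon^i)$ on index sets $J_i$,
$$\rho\big((p_ip^i_j),(q_iq^i_j),(\varepsilon^i_j)\big)\le\rho\big(p,q,(\rho(p^i,q^i,\varepsilon^i))_i\big).$$

A *representation* of $(\mu,\nu)$ is a pair of expressions $\mu=\sum_{i\in I}p_i\delta_{x_i}$ and $\nu=\sum_{i\in I}q_i\delta_{y_i}$. Define
$$T_\rho d(\mu,\nu)=\inf\rho\big(p,q,(d(x_i,y_i))_i\big),$$
where the infimum is over all representations. Representations with $p=q$ are couplings. General ones are the semi-couplings of unbalanced transport [11], similar to the two-witness liftings of [12].

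**Theorem A (classification).** For a lifting $L$, the following are equivalent.

1. $HLd$ is always a metric, and $C_L$ is a monad on $\mathbf{Met}$ with the unit and multiplication of $C$.
2. $L$ is monadic, and $\lambda:(DP_fX,LHd)\to(CX,HLd)$ is always nonexpansive. Here $P_fX$ is the set of nonempty finite subsets of $X$.
3. $L=T_\rho$ for some cost $\rho$.

Moreover, $\rho\mapsto T_\rho$ is a bijection from costs onto these liftings.

A convex semilattice has convex algebra operations $+_p$ and a semilattice operation $\oplus$, with $x+_p(y\oplus z)=(x+_py)\oplus(x+_pz)$. Let $\mathcal Q_\rho$ consist of these equational laws and the inferences
$$x_1=_{\varepsilon_1}y_1,\ x_2=_{\varepsilon_2}y_2\ \vdash\ x_1\oplus x_2=_{\max(\varepsilon_1,\varepsilon_2)}y_1\oplus y_2,\tag{H}$$
$$\{x_i=_{\varepsilon_i}y_i\}_{i\in I}\ \vdash\ \sum p_ix_i=_{\rho(p,q,\varepsilon)}\sum q_iy_i.\tag{K$_\rho$}$$
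Here $s=_\varepsilon t$ means $d(s,t)\le\varepsilon$, and assertions with bound $\infty$ are vacuous. Morphisms of models are nonexpansive homomorphisms.

**Theorem B (presentation).** For every cost $\rho$, the Eilenberg–Moore category of $C_{T_\rho}$ is isomorphic, over $\mathbf{Met}$, to the category of models of $\mathcal Q_\rho$. For $\top=\infty$, the monad and the isomorphism restrict to real-valued metrics and to $1$-bounded metrics.

The main theorem of [1] is the case where $\rho(p,p,\varepsilon)=\sum p_i\varepsilon_i$ and $\rho(p,q,\varepsilon)=\infty$ for $p\ne q$.

**Theorem C (composition).** Let $V$ be the monad of nonempty closed subsets with the Hausdorff metric, and equip $D$ with $T_\rho$. Then $\Phi\mapsto\overline{\lambda(\Phi)}$ is a weak distributive law $DV\Rightarrow VD$ on $\mathbf{Met}$. The composite monad consists of the nonempty closed convex sets of distributions, and $C_{T_\rho}$ is its submonad of finitely generated sets. For real-valued metrics, the same holds with closed bounded sets.

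**Theorem D (algebras of the original monad).** For the Kantorovich lifting, the algebras with real-valued metrics are, up to isometric isomorphism, exactly the convex subsets of spaces $\mathscr C(K,\mathbb R)$ that are closed under pointwise maximum. Here $K$ is compact Hausdorff and the metric is the supremum metric. Consequently, a quantitative inference with arbitrary premises holds in all these algebras if and only if it holds in $(\mathbb R,\max,+_p)$.

## 3. Costs and liftings

We first record three properties of every cost.

- **Monotonicity.** By (C3), $\rho$ is monotone in $\varepsilon$ and invariant under reindexing.
- **Slack.** By (C1) and (C2), $\rho(p,q,\varepsilon+\eta)\le\rho(p,q,\varepsilon)+\eta$ for a constant $\eta>0$.
- **Refinement.** By (C4), (C2) and monotonicity, for any distributions $u^i$,
$$\rho\big((p_iu^i_j),(q_iu^i_j),(\varepsilon_i)_{i,j}\big)\le\rho(p,q,\varepsilon).$$

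We do not assume that costs are continuous in $p$ and $q$. The next lemma substitutes for continuity.

**Lemma 1.** Let $F$ be finite, and let $e$ be a metric on $DF$ whose sublevel sets $K_t=\{(\mu,\nu):e(\mu,\nu)\le t\}$ are convex. If $\mu_n\to\mu$ and $\nu_n\to\nu$ coordinatewise and $e(\mu_n,\nu_n)\to0$, then $\mu=\nu$.

*Proof.* Let $u$ be the uniform distribution and let $t>0$. Given $(a,b)\in K_t$, choose $0<s<1/2$ with $s(a+b)\le u$ coordinatewise. Then, for some $v\in DF$,
$$(u,u)=s(a,b)+s(b,a)+(1-2s)(v,v).$$
All three pairs on the right lie in $K_t$. So every segment in $K_t$ ending at $(u,u)$ extends beyond it within $K_t$. Hence $(u,u)$ is in the relative interior of $K_t$ [16, Theorem 6.4].

The pair $(\mu,\nu)$ lies in the Euclidean closure of $K_t$. The midpoint of a closure point and a relative interior point of a convex set belongs to the set [16, Theorem 6.1]. Thus $e(\frac{\mu+u}2,\frac{\nu+u}2)\le t$ for every $t>0$, and so $\mu=\nu$. ∎

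For $\varepsilon\in[0,\top]^I$, let $Z(\varepsilon)$ be the space with one *component* $\{a_i,b_i\}$ for each $i$. Set $d(a_i,b_i)=\varepsilon_i$, identifying the two points if $\varepsilon_i=0$. Points in different components are at distance $\top$. For a lifting $L$, define
$$\rho_L(p,q,\varepsilon)=Ld\Big(\sum p_i\delta_{a_i},\sum q_i\delta_{b_i}\Big)\quad\text{in }DZ(\varepsilon).$$

**Lemma 2.** If $L$ is monadic, then $\rho_L$ is a cost and $L\le T_{\rho_L}$.

*Proof.* If $d(x_i,y_i)\le\varepsilon_i$ in $X$, the map $a_i\mapsto x_i$, $b_i\mapsto y_i$ is well defined and nonexpansive. By (L1),
$$Ld\Big(\sum p_i\delta_{x_i},\sum q_i\delta_{y_i}\Big)\le\rho_L(p,q,\varepsilon).\tag{1}$$
This gives $L\le T_{\rho_L}$. It remains to check the axioms.

(C1). Symmetry follows by swapping $a_i$ and $b_i$. The condition on zero cost holds because $Ld$ is a metric. For the triangle inequality, use components $\{a_i,b_i,c_i\}$ with
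$$d(a_i,b_i)=\varepsilon_i,\qquad d(b_i,c_i)=\varepsilon_i',\qquad d(a_i,c_i)=\varepsilon_i+\varepsilon'_i,$$
identifying points at distance zero. This space contains $Z(\varepsilon)$, $Z(\varepsilon')$ and $Z(\varepsilon+\varepsilon')$ isometrically. Apply (L2) and the triangle inequality for $Ld$.

(C2) is an instance of (L3).

(C3). On the subspace $\{a_i:p_i>0\}\cup\{b_i:q_i>0\}$, send $a_i$ to $a_{f(i)}$ and $b_i$ to $b_{g(i)}$ in $Z(\varepsilon')$. The hypothesis of (C3) makes this map well defined and nonexpansive. Apply (L1) and (L2).

(C4). In $Z((\varepsilon^i_j)_{i,j})$, put $\mu_i=\sum_jp^i_j\delta_{a_{ij}}$ and $\nu_i=\sum_jq^i_j\delta_{b_{ij}}$. By (L2), $Ld(\mu_i,\nu_i)=\rho_L(p^i,q^i,\varepsilon^i)$. Apply (1) to the points $\mu_i,\nu_i$, and then apply the nonexpansive map $m$. ∎

**Lemma 3.** If $\rho$ is a cost, then $L=T_\rho$ is a monadic lifting and $\rho_L=\rho$. Moreover,
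$$Ld(\mu_i,\nu_i)\le\varepsilon_i\text{ for all }i\quad\Longrightarrow\quad Ld\Big(\sum p_i\mu_i,\sum q_i\nu_i\Big)\le\rho(p,q,\varepsilon).\tag{2}$$

*Proof.* **Normal form.** Let $F\subseteq X$ be finite and contain the supports of $\mu$ and $\nu$. Choose any function $r:X\to F$ fixing $F$. Given a representation, apply (C3) with $f(i)=g(i)=(r(x_i),r(y_i))$. This shows that
$$Ld(\mu,\nu)=\inf\{\rho(p,q,d):p,q\in D(F^2),\ (\pi_1)_*p=\mu,\ (\pi_2)_*q=\nu\}.\tag{3}$$
Hence (L2) holds. Monotonicity gives (L1). Axiom (C2) gives (L3) and $Ld(\mu,\mu)=0$, and (C1) gives symmetry.

**Triangle inequality.** We adapt the usual gluing of couplings. Let $(p,q)$ represent $(\mu,\nu)$ and let $(q',r)$ represent $(\nu,\xi)$, both as in (3) with the same $F$. Write
$$q(x,y)=\nu(y)u(x|y),\qquad q'(y,z)=\nu(y)v(z|y),$$
choosing the conditional distributions arbitrarily where $\nu(y)=0$. On $F^3$ define
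$$P=p(x,y)v(z|y),\qquad Q=\nu(y)u(x|y)v(z|y),\qquad R=u(x|y)r(y,z).$$
The first marginal of $P$ is $\mu$, and the third marginal of $R$ is $\xi$. By monotonicity, (C1) and refinement,
$$Ld(\mu,\xi)\le\rho(P,Q,d(x,y))+\rho(Q,R,d(y,z))\le\rho(p,q,d)+\rho(q',r,d).$$
Now take infima.

**Inequality (2).** Choose representations $(p^i,q^i)$ of $(\mu_i,\nu_i)$ of cost at most $\varepsilon_i+\eta$. Concatenate them with weights $p_ip^i_j$ and $q_iq^i_j$. By (C4), monotonicity and slack, the result has cost at most $\rho(p,q,\varepsilon)+\eta$. Letting $\eta\to0$ proves (2). Applying (2) to each representation of a pair in $DDX$ shows that $m$ is nonexpansive.

Everything so far also holds when $d$ is only a pseudometric.

**Separation.** Suppose $Ld(\mu,\nu)=0$. In (3), choose $(p^n,q^n)$ with $\rho(p^n,q^n,d)\to0$. Pass to a subsequence converging coordinatewise to some $(p,q)$.

By (C1) and (C2), $e=\rho(\cdot,\cdot,0)$ is a metric on $D(F^2)$. Its sublevel sets are convex, because (C3), (C4) and (C2) give
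$$e\Big(\sum_ks_k\alpha^k,\sum_ks_k\beta^k\Big)\le\rho\big((s_k\alpha^k_j),(s_k\beta^k_j),0\big)\le\max_ke(\alpha^k,\beta^k).$$
Since $e(p^n,q^n)\to0$, Lemma 1 gives $p=q$. Also,
$$\rho(p^n,p^n,d)\le\rho(p^n,q^n,d)+e(q^n,p^n)\to0.$$

If $\mu\ne\nu$, the coupling $p$ has an entry $k=(x,y)$ with $t=d(x,y)>0$ and $p_k>c$ for some $c>0$. For large $n$, refine $p^n$ by splitting off mass $c$ at $k$. Then merge all remaining mass into one index with distance $0$. This gives
$$\rho\big((c,1-c),(c,1-c),(t,0)\big)\le\rho(p^n,p^n,d)\to0,$$
contradicting (C1). So $Ld$ is a metric.

**Recovery of the cost.** The defining representation in $Z(\varepsilon)$ gives $\rho_L\le\rho$. Take any representation $(p',q',x,y)$ of the same pair of distributions. Let $f(k)$ and $g(k)$ be the components of $x_k$ and $y_k$, so that $f_*p'=p$ and $g_*q'=q$.

If $p'_kq'_k>0$, then $x_k=a_{f(k)}$ and $y_k=b_{g(k)}$. If also $d(x_k,y_k)<\top$, then $f(k)=g(k)$ and $d(x_k,y_k)=\varepsilon_{f(k)}$. By (C3), this representation costs at least $\rho(p,q,\varepsilon)$. ∎

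## 4. Proof of Theorem A

By (L3), moving each support point to a nearby point of the other set gives
$$HLd(DA,DB)\le Hd(A,B)\tag{4}$$
for all nonempty $A,B\subseteq X$.

**1 ⇒ 2.** The singleton map $s:DX\to CX$ is isometric. The multiplication of $C$ sends $\{\Phi\}$ to $w(\Phi)$, so $w$ is nonexpansive. Since $s\circ m=w\circ Ds$, the lifting is monadic. Finally, $\lambda=w\circ D(A\mapsto DA)$ is nonexpansive by (4).

**2 ⇒ 3.** Let $X\cdot I$ be the set $X\times I$, metrised as $|I|$ copies of $X$ at mutual distance $\top$. Let $\pi:X\cdot I\to X$ be the projection.

*Claim.* If $\pi_*\tilde\mu=\mu$ and $Ld(\mu,\nu)<r$, then some $\tilde\nu$ with $\pi_*\tilde\nu=\nu$ is at distance less than $r$ from $\tilde\mu$.

Indeed, the map $G:X\to P_f(X\cdot I)$ given by $G(x)=\{x\}\times I$ is nonexpansive, and $\lambda(G_*\mu)$ is exactly the fibre $\pi_*^{-1}(\mu)$. So the fibres over $\mu$ and $\nu$ are at Hausdorff distance less than $r$. This proves the claim.

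By Lemma 2, it remains to show $T_{\rho_L}\le L$. Both liftings satisfy (L2), so we may assume that $X$ is finite. Suppose $Ld(\mu,\nu)<r$. We apply the claim twice, once from each side.

First lift $\mu$ to $\mu_1=\sum_x\mu(x)\delta_{(x,x)}$ on $X\cdot X$. The claim gives
$$\nu_1=\sum_{x,y}q_{xy}\delta_{(y,x)},\qquad \sum_xq_{xy}=\nu(y),$$
at distance less than $r$ from $\mu_1$.

Next lift $\nu_1$ to $\nu_2=\sum_{x,y} q_{xy}\delta_{(y,x,y)}$ on $(X\cdot X)\cdot X$. The claim gives a lift $\mu_2$ of $\mu_1$ at distance less than $r$ from $\nu_2$. Any lift of $\mu_1$ has the form
$$\mu_2=\sum_{x,y}p_{xy}\delta_{(x,x,y)},\qquad\sum_yp_{xy}=\mu(x).$$

The points $a_{xy}=(x,x,y)$ and $b_{xy}=(y,x,y)$ lie in the copy of $X$ labelled $(x,y)$. Together they form an isometric copy of $Z((d(x,y))_{x,y})$. By (L2), the distance between $\mu_2$ and $\nu_2$ equals $\rho_L(p,q,d)$. Since $(p,q)$ represents $(\mu,\nu)$, we get $T_{\rho_L}d(\mu,\nu)<r$. Hence $L=T_{\rho_L}$.

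**3 ⇒ 1.** We first show that every $S\in CX$ is closed for $Ld$. Let $\nu_n\in S$ with $Ld(\mu,\nu_n)\to0$. All the supports lie in one finite set, and a subsequence converges coordinatewise to some $\nu\in S$. The sublevel sets of $Ld$ are convex by (2) and (C2), so Lemma 1 gives $\mu=\nu\in S$. Thus $HLd$ is a metric on $CX$.

Functoriality follows from (L1), and the unit is nonexpansive by (L3).

For arbitrary nonempty $S_i,S_i'\subseteq DX$, we claim that
$$HLd\Big(\sum p_iS_i,\sum q_iS'_i\Big)\le\rho\big(p,q,(HLd(S_i,S'_i))_i\big).\tag{5}$$
Given $\mu_i\in S_i$, choose $\nu_i\in S_i'$ with $Ld(\mu_i,\nu_i)\le HLd(S_i,S_i')+\eta$. Apply (2) and slack, argue symmetrically, and let $\eta\to0$. This proves (5).

Taking the infimum of (5) over representations shows that $w$ is nonexpansive. Now let $\mathcal S,\mathcal S'\in CCX$ be at distance less than $r$, and let $\mu\in w(\Phi)$ with $\Phi\in\mathcal S$. Some $\Phi'\in\mathcal S'$ is at distance less than $r$ from $\Phi$. So some $\mu'\in w(\Phi')$ is at distance less than $r$ from $\mu$. By symmetry, the multiplication is nonexpansive. The monad laws hold because they hold on sets.

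The bijection statement follows from Lemma 3. ∎

**Corollary.** For every monadic lifting $L$, the least lifting above $L$ that satisfies the conditions of Theorem A is $T_{\rho_L}$.

*Proof.* Lemma 2 gives $L\le T_{\rho_L}$. If $L\le T_\sigma$, then $\rho_L\le\rho_{T_\sigma}=\sigma$, so $T_{\rho_L}\le T_\sigma$. ∎

## 5. Proof of Theorem B

Put $L=T_\rho$. By [2], $C$-algebra structures $\alpha:CA\to A$ on a set correspond bijectively to convex semilattice structures, with the same morphisms. The correspondence is
$$\alpha(\operatorname{conv}\{\mu_1,\dots,\mu_n\})=\beta(\mu_1)\oplus\dots\oplus\beta(\mu_n),$$
where $\beta:DA\to A$ evaluates convex combinations. It therefore suffices to show that, for a metric $d$ on $A$, the map $\alpha$ is nonexpansive exactly when (H) and (K$_\rho$) hold. By (C2), these inferences already make all operations nonexpansive.

Suppose $\alpha$ is nonexpansive. Then so is $\beta(\mu)=\alpha(\{\mu\})$, which gives (K$_\rho$). Since $x_1\oplus x_2=\alpha(D\{x_1,x_2\})$, inequality (4) gives (H).

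Conversely, assume both inferences. Taking the infimum of (K$_\rho$) over representations shows that $\beta$ is nonexpansive. We now pair generators, as in [1]. Let
$$S=\operatorname{conv}\{\mu_1,\dots,\mu_k\},\qquad S'=\operatorname{conv}\{\nu_{k+1},\dots,\nu_n\},\qquad HLd(S,S')<r.$$
Choose $\nu_i\in S'$ for $i\le k$ and $\mu_i\in S$ for $i>k$, so that $Ld(\mu_i,\nu_i)<r$ for every $i$. The enlarged lists still generate $S$ and $S'$. By (H),
$$d(\alpha S,\alpha S')\le\max_id(\beta\mu_i,\beta\nu_i)<r.$$
Hence $\alpha$ is nonexpansive.

Finally, (L3) applied to product couplings bounds $HLd(S,S')$ by the diameter of a finite set containing all the supports. So $C_L$ preserves real-valued metrics and $1$-bounded metrics, and the isomorphism restricts to them. ∎

## 6. Examples and a counterexample

In this section $\top=\infty$.

### Wasserstein and Orlicz–Wasserstein distances

Let $\varphi:[0,\infty)\to[0,\infty)$ be convex and strictly increasing, with $\varphi(0)=0$, $\varphi(1)=1$ and $\varphi(ab)\le\varphi(a)\varphi(b)$. Examples are $a^s$ for $s\ge1$, and $\max(a,a^2)$. Put $\varphi(\infty)=\infty$. Set $\rho(p,q,\varepsilon)=\infty$ for $p\neq q$, and
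$$\rho(p,p,\varepsilon)=\inf\Big\{t>0:\sum_{p_i>0}p_i\varphi(\varepsilon_i/t)\le1\Big\}.$$
This is the Luxemburg norm, so (C1) and (C2) hold. In (C3), a finite right side forces $p=q$ and $f=g$ on their support, and monotonicity of the norm applies.

In (C4), a finite right side forces $p=q$, and $p^i=q^i$ whenever $p_i>0$. For such $i$, let $r_i$ be the inner cost. If $r_i>0$, then
$$\sum_jp^i_j\varphi(\varepsilon^i_j/t)\le\varphi(r_i/t)\sum_jp^i_j\varphi(\varepsilon^i_j/r_i)\le\varphi(r_i/t).$$
If $r_i=0$, the left side vanishes. Summing with weights $p_i$ proves (C4).

The lifting $T_\rho$ is an Orlicz–Wasserstein distance [13], and equals $W_s$ when $\varphi(a)=a^s$. The choice $\rho(p,p,\varepsilon)=\max_{p_i>0}\varepsilon_i$ also satisfies the axioms, with equality in (C4), and gives $W_\infty$.

For $W_s$ with $s<\infty$, induction on $|I|$ reduces (K$_\rho$) to
$$x_1=_{\varepsilon_1}y_1,\ x_2=_{\varepsilon_2}y_2\ \vdash\ x_1+_px_2=_{(p\varepsilon_1^s+(1-p)\varepsilon_2^s)^{1/s}}y_1+_py_2 .$$

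### The spherical Hellinger–Kantorovich distance

Write $\bar\varepsilon=\min(\varepsilon,\pi/2)$ and put
$$\rho(p,q,\varepsilon)=\arccos\sum_i\sqrt{p_iq_i}\cos\bar\varepsilon_i .$$
Symmetry and (C2) are immediate, and (C4) holds with equality. Cauchy–Schwarz gives (C3) and the condition on zero cost.

For the triangle inequality, take three unit vectors in $(\mathbb R^2)^I$ whose $i$th blocks have polar coordinates
$$(\sqrt{p_i},0),\qquad(\sqrt{q_i},\bar\varepsilon_i),\qquad(\sqrt{r_i},\bar\varepsilon_i+\bar\varepsilon_i').$$
The angles between consecutive vectors are $\rho(p,q,\varepsilon)$ and $\rho(q,r,\varepsilon')$. The angle between the first and third is at least $\rho(p,r,\varepsilon+\varepsilon')$. The triangle inequality on the sphere gives (C1).

Here $T_\rho$ is the spherical Hellinger–Kantorovich distance [14]. By induction, binary inferences again suffice. Their conclusion is $x_1+_px_2=_\theta y_1+_qy_2$, where $p,q\in[0,1]$ and
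$$\cos\theta=\sqrt{pq}\cos\bar\varepsilon_1+\sqrt{(1-p)(1-q)}\cos\bar\varepsilon_2 .$$

### A monadic lifting that does not combine with nondeterminism

On $[0,1]$, let $\ell(a,b)=|\log a-\log b|$, with $\ell(0,0)=0$ and $\ell(0,b)=\infty$ for $b>0$. The multiplicative Kantorovich lifting [15] is
$$K^\times d(\mu,\nu)=\sup\Big\{\ell\Big(\int f\,d\mu,\int f\,d\nu\Big):f:X\to([0,1],\ell)\text{ nonexpansive}\Big\}.$$

**Proposition.** $K^\times$ is a monadic lifting, but it fails the conditions of Theorem A.

*Proof.* Conditions (L1) and (L3) and the pseudometric laws are immediate. Condition (L2) holds because a test function on a subspace extends by $x\mapsto\sup_yf(y)e^{-d(x,y)}$. On a finite space, the functions equal to $1$ at one point and $c$ elsewhere are tests for $c<1$ close to $1$, and they separate distributions. If $f$ is a test on $X$, then $\mu\mapsto\int f\,d\mu$ is a test on $DX$. Hence $K^\times$ is monadic.

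Its cost is
$$\rho^\times(p,q,\varepsilon)=\max_{p_i+q_i>0}\big(\varepsilon_i+\ell(p_i,q_i)\big).$$
The upper bound follows by comparing $p_if(a_i)$ with $q_if(b_i)$ term by term. For the lower bound at an index with $p_i\ge q_i$, take $f(a_i)=1$, $f(b_i)=e^{-\varepsilon_i}$, and $f=0$ elsewhere. The case $q_i>p_i$ is symmetric.

Now take two points $0,1$ at distance $t\in(0,\infty)$. Let $\mu=\delta_0$ and $\nu=\frac12(\delta_0+\delta_1)$. For every nonzero test $f$,
$$\frac{1+e^{-t}}2\le\frac{\int f\,d\nu}{\int f\,d\mu}\le\frac{1+e^t}2,$$
so $K^\times d(\mu,\nu)<t$.

Every representation of $(\mu,\nu)$ has an index with $q_i>0$ and $y_i=1$. At that index either $p_i=0$ or $x_i=0$, so the cost is at least $t$. Thus $K^\times\ne T_{\rho^\times}$. By Lemma 3, $K^\times$ is not $T_\rho$ for any cost $\rho$. ∎

By the corollary, $T_{\rho^\times}$ is the least lifting above $K^\times$ that does combine with nondeterminism.

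It is not coupling-based in the sense of [8]. To see this, take two points at distance $\infty$. The pairs $((\frac12,\frac12),(\frac14,\frac34))$ and $((\frac14,\frac34),(0,1))$ both have minimal off-diagonal coupling mass $\frac14$. A coupling-based lifting therefore gives them the same distance. But $T_{\rho^\times}$ is finite on the first pair and infinite on the second. So Theorem A does require unbalanced representations.

## 7. Proof of Theorem C

Let $P$ be the nonempty powerset monad. Goy and Petrişan [9] proved that $\lambda:DP\Rightarrow PD$ is a weak distributive law on sets. This means that it is natural and satisfies
$$\lambda\circ D\eta^P=\eta^PD,\qquad \lambda\circ D\mu^P=\mu^PD\circ P\lambda\circ\lambda P,\qquad \lambda\circ mP=Pm\circ\lambda D\circ D\lambda .$$

We first work with pseudometric spaces. There $P$ is a monad with the Hausdorff distance, and $D$ is a monad with $T_\rho$ by the proof of Lemma 3. The proofs of (4) and (5) do not use separation, and together they show that $\lambda$ is nonexpansive. So $\lambda$ is a weak distributive law on pseudometric spaces.

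Closure is a surjective, distance-preserving monad morphism $c:P\Rightarrow V$. It identifies exactly the sets at Hausdorff distance zero. For $\Phi\in DVX$, put $\bar\lambda(\Phi)=\overline{\lambda(\Phi)}$. This map is nonexpansive.

For $\Phi\in DPX$, (L3) shows that $\Phi$ and $c_*\Phi$ are at distance zero in $DPX$. Their images under $\lambda$ therefore have the same closure, that is,
$$\bar\lambda\circ Dc=cD\circ\lambda .$$
The functors $D$ and $P$ preserve surjections. So naturality and the three equations for $\bar\lambda$ can be checked after precomposing with the surjections induced by $c$. By the displayed identity, they then reduce to the corresponding statements for $\lambda$. Both $V$ and $D$ preserve metric spaces, so $\bar\lambda$ restricts to $\mathbf{Met}$.

By Garner's construction [10], the composite monad is the image of the idempotent $Vm\circ\bar\lambda D\circ\eta^DVD$ on $VD$. Its multiplication is induced by $VDVD\to VVDD\to VD$. Here the idempotent is $S\mapsto\overline{\operatorname{conv}S}$, and the multiplication sends $\mathcal S$ to the closed convex hull of $\bigcup_{\Phi\in\mathcal S}w(\Phi)$. Finitely generated convex sets are closed by §4, so $C_{T_\rho}$ is a submonad.

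Finally, (2), (C2) and (L3) give $\operatorname{diam}\sum p_iDA_i\le\max_i\operatorname{diam}A_i$. The construction therefore restricts to closed bounded sets. ∎

The first arXiv version of [1] defines its hyperspace using closed bounded sets, which it calls compact. The law does not restrict to topologically compact sets, because $D[0,1]$ is not compact for $W_1$.

## 8. Proof of Theorem D

Convex max-closed sets of functions satisfy the axioms pointwise, so they are algebras by Theorem B. For the converse we use three published results.

1. A convex algebra with a complete real-valued metric satisfying $d(x+_pz,y+_pz)\le p\,d(x,y)$ is affinely isometric to a closed convex subset of a Banach space [17].
2. A convex semilattice in which $x+_pz=y+_pz$ implies $x=y$ is isomorphic to a convex, $\vee$-closed subset of a Riesz space [18].
3. A Banach lattice with $\|x\vee y\|=\max(\|x\|,\|y\|)$ for all $x,y\ge0$ embeds isometrically as a vector sublattice of some $\mathscr C(K,\mathbb R)$ [19].

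Let $A$ be a nonempty algebra. Its operations and axioms extend by continuity to its completion, so we may assume that $A$ is complete. By the first result and a translation, $A$ is a convex subset of a normed space $E$, with $0\in A$ and $E=\bigcup_{t>0}t(A-A)$.

In particular, $A$ is cancellative. By the second result and a translation, $A$ embeds in a Riesz space $R$ with $0\mapsto0$. This embedding extends to a linear injection of $E$. We may thus regard $E$ as a subspace of $R$, with $\oplus=\vee$ on $A$.

Given $x_1,\dots,x_n\in E$, write $x_k=t(a_k-b_k)$ with $a_k,b_k\in A$ and a common $t>0$. The map
$$h(x)=\frac{x}{nt}+\frac1n\sum_kb_k$$
sends every $x_k$ into $A$. It is a lattice automorphism of $R$, maps $E$ onto $E$, and scales distances in $E$ by a constant. Hence $E$ is closed under $\vee$, and (H) extends to all of $E$:
$$\|x\vee y-x'\vee y'\|\le\max(\|x-x'\|,\|y-y'\|).$$

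This inequality has three consequences.

- We have $\|x\vee y\|\le\max(\|x\|,\|y\|)$, and in particular $\||x|\|\le\|x\|$.
- If $0\le x\le y$, then $\|x\|=\|x\vee0-(x-y)\vee0\|\le\|y\|$.
- We have $\|x\|=\|x^+\vee0-0\vee x^-\|\le\max(\|x^+\|,\|x^-\|)\le\||x|\|$.

So $E$ is a normed vector lattice whose completion satisfies the hypothesis of the third result. This gives the required embedding of $A$.

Finally, an inference valid in $\mathbb R$ is valid in every such algebra, as one sees by evaluating its premises and conclusion at each point of $K$. The converse holds because $\mathbb R$ is itself such an algebra. ∎

## References

1. M. Mio, V. Vignudelli. Monads and quantitative equational theories for nondeterminism and probability. CONCUR 2020. arXiv:2005.07509.
2. F. Bonchi, A. Sokolova, V. Vignudelli. The theory of traces for systems with nondeterminism and probability. LICS 2019.
3. R. Mardare, P. Panangaden, G. Plotkin. Quantitative algebraic reasoning, LICS 2016; and Free complete Wasserstein algebras, arXiv:1802.07366.
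4. M. Mio, R. Sarkis, V. Vignudelli. Combining nondeterminism, probability, and termination: equational and metric reasoning. LICS 2021. arXiv:2012.00382.
5. M. Mio, R. Sarkis, V. Vignudelli. Universal quantitative algebra for fuzzy relations and generalised metric spaces. LMCS, 2024.
6. M. Mio. Compact quantitative theories of convex algebras. arXiv:2511.04201. See also M. Mio, C. Riba, Compact quantitative equational theories as monad restrictions, arXiv:2610.13201.
7. P. Wild, L. Schröder, P. Nora, B. König, J. Forster. Case studies in generalized Kantorovich–Rubinstein duality. arXiv:2510.23552.
8. P. Baldan, F. Bonchi, H. Kerstan, B. König. Coalgebraic behavioral metrics. LMCS 14(3), 2018.
9. A. Goy, D. Petrişan. Combining probabilistic and non-deterministic choice via weak distributive laws. LICS 2020.
10. R. Garner. The Vietoris monad and weak distributive laws. Appl. Categ. Structures, 2020.
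11. L. Chizat, G. Peyré, B. Schmitzer, F.-X. Vialard. Unbalanced optimal transport: dynamic and Kantorovich formulations. J. Funct. Anal., 2018.
12. G. Barthe, F. Olmedo. Beyond differential privacy: composition theorems and relational logic for f-divergences between probabilistic programs. ICALP 2013.
13. K.-T. Sturm. Generalized Orlicz spaces and Wasserstein distances for convex–concave scale functions. Bull. Sci. Math., 2011.
14. V. Laschos, A. Mielke. Geometric properties of cones with applications on the Hellinger–Kantorovich space, and a new distance on the space of probability measures. J. Funct. Anal., 2019.
15. K. Chatzikokolakis, D. Gebler, C. Palamidessi, L. Xu. Generalized bisimulation metrics. CONCUR 2014.
16. R. T. Rockafellar. *Convex Analysis*. Princeton, 1970.
17. V. Capraro, T. Fritz. On the axiomatization of convex subsets of Banach spaces. Proc. AMS 141, 2013. See also T. Fritz, P. Perrone, arXiv:1712.05363, §5.3.
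18. A. Sokolova, H. Woracek. Cancellative convex semilattices. CALCO 2025. arXiv:2507.11186.
19. S. Kakutani. Concrete representation of abstract (M)-spaces. Ann. of Math. 42, 1941.
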